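# An elementary proof of the 1/n rate for the Mohr–Selk change point estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohr and Selk estimate the time of a change in a nonparametric time series regression by maximizing a marked CUSUM of kernel residuals. Their main theorem says that the error is $O_P(1/n)$. We give a short, self-contained proof. It needs no preliminary consistency theorem, no peeling, no Bernstein inequality for mixing sequences and no uniform convergence theorem for kernel regression. Beyond basic measure theory, the only result quoted is Chernoff's bound for the binomial distribution. One of the original assumptions turns out to be unnecessary.

## 1. The theorem and what is new

### Setting

For each $n$ we observe $(Y_t,X_t)\in\mathbb R\times\mathbb R^d$, $1\le t\le n$. This is a triangular array, and we suppress the row index. Fix $s_0\in(0,1)$ and put
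$$k_0=\lfloor ns_0\rfloor,\qquad T_-=\{1,\dots,k_0\},\qquad T_+=\{k_0+1,\dots,n\}.$$
For $t\in T_\pm$, the covariate $X_t$ has density $f_\pm$, and
$$Y_t=m_\pm(X_t)+U_t .$$
The functions $m_\pm,f_\pm$ do not depend on $n$, and $g:=m_--m_+\not\equiv0$. This is case (X2) of Mohr and Selk [MS]. Their case (X1) is $f_-=f_+$.

We use the following assumptions from [MS], where $h=h_n>0$ is the bandwidth.

- **(U)** $E[U_t\mid U_1,\dots,U_{t-1},X_1,\dots,X_t]=0$, and $\sup_{n,t}E|U_t|^q<\infty$ for some $q>2$.
- **(M)** $\sup_{n,t}E|g(X_t)|^r<\infty$ for some $r>2$.
- **(P)** The strong mixing coefficients of $(Y_t,X_t)$, taken uniformly over rows, satisfy $\alpha(t)=O(t^{-\bar\alpha})$. Here $\bar\alpha>\frac{1+(b-1)(1+d)}{b-2}$ and $b=\min(q,r)$.
- **(J)** $J_n=[-c_n,c_n]^d$, where $c_n\to\infty$ and $c_n^d=O(\log n)$.
- **(K)** The kernel $K$ is Lipschitz, vanishes outside $[-C,C]^d$, and has integral $1$. It may take negative values.
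- **(F)** $\delta_n^{-1}:=\inf_{J_n}\min(f_-,f_+)>0$. On $I_n=[-c_n-Ch,c_n+Ch]^d$, let $p_n$ be the largest sup norm of the first partial derivatives of $f_\pm$. Let $q_n$ be the largest sup norm there of $m_\pm$ and their first partial derivatives. Both are finite.
- **(B)** With $\kappa=\bar\alpha+3-d-\frac{1+\bar\alpha}{b-1}$, $\theta=1-4/\kappa$ and some $\zeta>0$,
$$\frac{\log n}{n^\theta h^d}\to0,\qquad \Big(\sqrt{\frac{\log n}{nh^d}}+hp_n\Big)p_nq_n\delta_n=o(n^{-\zeta}).$$

Write $K_j(x)=K((x-X_j)/h)$ and define
$$\hat m(x)=\frac{\sum_{j=1}^nK_j(x)Y_j}{\sum_{j=1}^nK_j(x)},\qquad S_k(z)=\sum_{i=1}^k\big(Y_i-\hat m(X_i)\big)\mathbf 1\{X_i\in J_n,\ X_i\le z\}.$$
Any convention may be used when the denominator vanishes. Let $\|\cdot\|$ be the supremum norm over $z\in\mathbb R^d$. The estimator is $\hat s_n=\hat k/n$, where $\hat k$ is the smallest maximizer of $\|S_k\|$ over $0\le k\le n$.

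> **Theorem.** Under these assumptions, $|\hat s_n-s_0|=O_P(1/n)$.

This contains the main result of [MS], their Theorem 3.2, and hence also their Theorem 3.1 on consistency. Their separate consistency statement for autoregressions is not treated here.

### Previous work

The rate $1/n$ for nonparametric change point estimators is due to Dümbgen [Dü] for independent data and to Ben Hariz, Wylie and Zhang [BWZ] for dependent data. The process $S_k$ comes from Mohr and Neumeyer [MN]. The theorem is due to [MS], who also assume that $K$ is symmetric and impose a condition (N) on conditional moments and joint densities.

Their argument has four parts:

1. A uniform rate for $\hat m$, based on Kristensen [Kr], with details omitted.
2. Two maximal inequalities, obtained from truncation, bracketing numbers and Liebscher's Bernstein inequality [Li].
3. Consistency, from an argmax theorem.
4. The rate, from consistency and dyadic peeling as in [BWZ].

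I know of no other proof, though I could not search the literature. References are from memory, and statement numbers refer to the arXiv text of [MS].

### What is new

- A strong law of large numbers, run outward from $k_0$, gives the rate directly. Chebyshev's inequality on a fixed finite grid proves it. Together with one triangle inequality, this replaces parts 2–4.
- Part 1 is replaced by a first-moment bound of order $(\log n)^{-2}$ at the design points, which we prove in full by counting points in small cubes. So weak a bound suffices because the harmonic series grows only like $\log n$.
- Condition (N) and the symmetry of $K$ are not used.

Avoiding part 1 also closes a gap. Section 5 shows that the uniform rate in Lemma A.1 of [MS] can fail under its stated assumptions.

Throughout, $n$ is large. Constants in $\lesssim$ and $O(\cdot)$ depend only on the model and the assumptions. We write $|\cdot|$ for the cardinality of an index set and for the volume of a cube.

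## 2. Proof of the theorem

Put
$$\tau=k_0/n,\qquad \bar f=\tau f_-+(1-\tau)f_+,\qquad \bar m=m_++\frac{\tau f_-}{\bar f}\,g .$$
By (F) and (J), the densities $f_\pm$ are positive everywhere and $g$ is continuous. We compare $\hat m$ with $\bar m$ by setting
$$e_i=(Y_i-\bar m(X_i))\mathbf 1\{X_i\in J_n\},\qquad \xi_i(z)=e_i\mathbf 1\{X_i\le z\},$$
$$R_i=|\hat m(X_i)-\bar m(X_i)|\,\mathbf 1\{X_i\in J_n\}.$$
Since $|e_i|\le|U_i|+|g(X_i)|$, we have $E|e_i|^b\lesssim1$.

Let $W_k=\{i:\min(k,k_0)<i\le\max(k,k_0)\}$, so that $|W_k|=|k-k_0|$. The following two lemmas are proved in Sections 3 and 4.

**Lemma 1.** For every $\varepsilon>0$,
$$\lim_{M\to\infty}\limsup_{n\to\infty}P\Big(\max_{k:\,|W_k|\ge M}\frac1{|W_k|}\Big\|\sum_{i\in W_k}(\xi_i-E\xi_i)\Big\|>\varepsilon\Big)=0 .$$

**Lemma 2.** There are events $G_n$ with $P(G_n)\to1$ and $\max_iE[R_i\mathbf 1_{G_n}]\lesssim(\log n)^{-2}$.

**The drift.** Define
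$$\Delta_n(z)=\int_{J_n\cap\{x\le z\}}\frac{g f_-f_+}{\bar f}\,dx .$$
By (U), $E\xi_i=(1-\tau)\Delta_n$ for $i\in T_-$ and $E\xi_i=-\tau\Delta_n$ for $i\in T_+$. Hence
$$\sum_{i\le k}E\xi_i=t_k\Delta_n,\qquad t_k=\begin{cases}(1-\tau)k,&k\le k_0,\\ \tau(n-k),&k\ge k_0.\end{cases}$$

The integrand defining $\Delta_n$ is $O(|g|f_-)$. By dominated convergence, $\Delta_n$ tends pointwise to the distribution function of the finite signed measure with density $gf_-f_+/(s_0f_-+(1-s_0)f_+)$. This measure is nonzero, so its distribution function is nonzero. We can therefore fix $\varepsilon>0$ such that, for all large $n$,
$$t_{k_0}\|\Delta_n\|=n\tau(1-\tau)\|\Delta_n\|>3\varepsilon n. \tag{1}$$

**The deviation from the drift.** Put $D_k=S_k-t_k\Delta_n$. Every $i\in W_k$ satisfies $|i-k_0-\frac12|\le|W_k|$. So for $k\ne k_0$,
$$\frac{\|D_k-D_{k_0}\|}{|W_k|}\le\frac1{|W_k|}\Big\|\sum_{i\in W_k}(\xi_i-E\xi_i)\Big\|+\sum_{i=1}^n\frac{R_i}{|i-k_0-\frac12|}.$$
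The last sum does not depend on $k$. By Lemma 2 its expectation on $G_n$ is $O(1/\log n)$, so it is $o_P(1)$. By Lemma 1, the event
$$\|D_k-D_{k_0}\|\le\varepsilon|k-k_0|\quad\text{for all $k$ with }|k-k_0|\ge M \tag{2}$$
therefore has probability tending to $1$ as $n\to\infty$ and then $M\to\infty$.

**The maximizer.** Suppose (2) holds and $k_0\ge M$. Taking $k=0$ gives $\|D_{k_0}\|\le\varepsilon n$. By (1), $\|S_{k_0}\|>2\varepsilon n$.

Let $|k-k_0|\ge M$ and $\rho=1-t_k/t_{k_0}$. Then $|k-k_0|/n\le\rho\le1$. As in [BWZ] and [MS], write
$$S_k=(1-\rho)S_{k_0}+\rho D_{k_0}+(D_k-D_{k_0}).$$
It follows that
$$\|S_k\|\le(1-\rho)\|S_{k_0}\|+2\rho\varepsilon n<\|S_{k_0}\| .$$
Thus $|\hat k-k_0|<M$ on the event (2). Hence $\hat k-k_0=O_P(1)$, which proves the theorem. ∎

## 3. Proof of Lemma 1

We first derive two classical covariance bounds (Ibragimov, Davydov). Let $\Phi,\Psi\ge0$ be square integrable functions of two stretches of observations, one ending at least $t$ steps before the other begins. Then
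$$\operatorname{Cov}(\Phi,\Psi)=\int_0^\infty\!\!\int_0^\infty\operatorname{Cov}(\mathbf 1\{\Phi>u\},\mathbf 1\{\Psi>v\})\,du\,dv .$$
The integrand is at most $\min\{\alpha(t),P(\Phi>u),P(\Psi>v)\}$ in absolute value. For bounded variables this gives
$$|\operatorname{Cov}(\Phi,\Psi)|\le\alpha(t)\,\sup\Phi\,\sup\Psi . \tag{3}$$
If instead $E\Phi^b,E\Psi^b\lesssim1$, it gives
$$|\operatorname{Cov}(\Phi,\Psi)|\lesssim\int_0^\infty u\min\{\alpha(t),u^{-b}\}\,du\lesssim\alpha(t)^{1-2/b}. \tag{4}$$
The last bound is summable in $t$, because (P) implies $\bar\alpha>b/(b-2)$.

We now combine the Glivenko–Cantelli sandwich with the textbook proof of the strong law, using Rajchman's subsequence of squares and Etemadi's reduction to nonnegative terms.

Treat each side of $k_0$ separately, and renumber its observations $1,2,\dots$ outward from $k_0$. By treating positive and negative parts separately, we may assume $e_j\ge0$. Put
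$$F_k(z)=\sum_{j\le k}e_j\mathbf 1\{X_j\le z\},\qquad z\in[-\infty,\infty]^d,$$
with summands beyond the end of the sample taken to be zero. Then $F_k(z)$ is nondecreasing in both $k$ and $z$. By (4), $\operatorname{Var}F_k(z)\lesssim k$.

Fix $\gamma>0$. The $X_j$ on this side share one density, which does not depend on $n$. Taking a product of grids of marginal quantiles, including $\pm\infty$, gives a finite set $\Gamma$, independent of $n$, with the following property. For each $z$ there are $z',z''\in\Gamma$ with
$$z'\le z\le z'',\qquad P(X_j\le z'')-P(X_j\le z')\le\gamma^2 .$$

By Chebyshev's inequality, outside an event of probability $\lesssim|\Gamma|\gamma^{-2}\sum_{a\ge a_0}a^{-2}$, we have
$$|F_{a^2}(z)-EF_{a^2}(z)|\le\gamma a^2\qquad\text{for all integers }a\ge a_0\text{ and all }z\in\Gamma .$$
For arbitrary $z$ and $a^2\le k<(a+1)^2$, monotonicity gives
$$F_{a^2}(z')\le F_k(z)\le F_{(a+1)^2}(z'').$$
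By Cauchy–Schwarz, the expectations of the two outer terms differ by $O(\gamma a^2+a)$. So, outside the exceptional event,
$$\|F_k-EF_k\|\lesssim(\gamma+1/a_0)\,k\qquad\text{for all }k\ge a_0^2 .$$
Choose $\gamma$ small and then $a_0$ large. ∎

## 4. Proof of Lemma 2

Put
$$\eta=(\log n)^{-2},\qquad\lambda=nh^d,\qquad\ell=\lceil\sqrt\lambda\,\rceil .$$

### Consequences of the assumptions

The sequences $p_n$, $q_n$ and $\delta_n$ are eventually bounded away from zero. Indeed, a density on $\mathbb R^d$ is not constant, $g\not\equiv0$, and $\delta_n\ge|J_n|$. So (B) gives $h\to0$ and
$$\delta_n/\sqrt\lambda+hp_n\delta_n+hq_n\lesssim n^{-\zeta}. \tag{5}$$
By the mean value theorem, for $x\in J_n$ and $y\in I_n$ with $|x-y|_\infty\le(C+1)h$,
$$f_\pm(y)=(1+O(\eta))f_\pm(x),\qquad m_\pm(y)=m_\pm(x)+O(\eta). \tag{6}$$
In particular, $f_\pm\gtrsim1/\delta_n$ on $I_n$.

Partition $I_n$ into $L$ equal cubes, called *cells*, with side between $\eta h/2$ and $\eta h$. By (J), $L\lesssim(n/\lambda)(\log n)^{2d+1}$.

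The inequality in (P) says exactly that $\kappa>4$. Also $\kappa<\bar\alpha+2$, and (B) gives $\lambda\ge n^{4/\kappa}$. Hence $n^2\lambda^{-(\bar\alpha+2)/2}$ is bounded by a negative power of $n$, and
$$nL\,\alpha(\ell)\lesssim n^2\lambda^{-(\bar\alpha+2)/2}(\log n)^{2d+1}\to0 . \tag{7}$$

### Step 1. Every cell receives about its expected number of points

Let $G_n$ be the event that both of the following hold:

- (i) For each cell $Q$ and each sign, $\#\{j\in T_\pm:X_j\in Q\}$ differs from its mean by at most $\eta$ times that mean.
- (ii) $\sup|K|\cdot\sum_j|U_j|\le n\log n$.

By Markov's inequality, (ii) holds with probability tending to $1$.

For (i), split each of $T_\pm$ into its $\ell$ residue classes modulo $\ell$. Each class has $\gtrsim n/\ell$ elements, and it suffices to prove (i) within every class. Let the *label* $Z_j$ be the cell containing $X_j$, with one extra value for $X_j\notin I_n$.

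Let $\mathbf Z$ be the vector of labels preceding $Z_j$ in its class. Any event determined by $(\mathbf Z,Z_j)$ is a disjoint union of $L+1$ events of the form $\{\mathbf Z\in A_z\}\cap\{Z_j=z\}$. Its probability therefore changes by at most $(L+1)\alpha(\ell)$ when $Z_j$ is replaced by an independent copy. By induction, making all labels in a class of size $v$ independent changes any probability by at most $v(L+1)\alpha(\ell)$. (This is a finite-valued form of the usual comparison with independent blocks; cf. [Yu].)

For independent labels, the number of points of a class in a given cell is binomial. By (5), its mean satisfies
$$\mu\gtrsim\frac n\ell\cdot\frac{(\eta h)^d}{\delta_n}\gtrsim\eta^dn^\zeta .$$
Chernoff's bound states that a binomial variable with mean $\mu$ deviates from $\mu$ by more than $\eta\mu$ with probability at most $2e^{-\eta^2\mu/3}$, for $0<\eta<1$.

In each of the $2\ell$ classes, apply the comparison to the event that some cell count deviates. For some $c>0$ we obtain
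$$P(\text{(i) fails})\le n(L+1)\alpha(\ell)+4\ell L\exp(-c\,\eta^{d+2}n^\zeta).$$
This tends to $0$ by (7) and $\ell L\le n^2$. Thus $P(G_n)\to1$.

### Step 2. A pointwise bound on $G_n$

Fix $x\in J_n$. The function $\psi(y)=K((x-y)/h)$ is bounded, varies by $O(\eta)$ on each cell, and vanishes outside the cube $x+[-Ch,Ch]^d\subset I_n$. For a cell $Q$ and any $y_Q\in Q$, property (i) shows that both
$$\frac1{|T_\pm|}\sum_{j\in T_\pm:\,X_j\in Q}\psi(X_j)\qquad\text{and}\qquad\int_Q\psi f_\pm$$
equal $(\psi(y_Q)+O(\eta))\int_Qf_\pm$.

By (6), the cells meeting that cube have total $f_\pm$-mass $O(h^df_\pm(x))$, and $\int\psi f_\pm=(1+O(\eta))h^df_\pm(x)$. Summing over these cells gives
$$\sum_{j\in T_\pm}K_j(x)=(1+O(\eta))\,|T_\pm|\,h^df_\pm(x),\qquad\sum_{j=1}^n|K_j(x)|\lesssim\lambda\bar f(x).$$

So the denominator of $\hat m(x)$ is $(1+O(\eta))\lambda\bar f(x)>0$. The normalized kernel weights have bounded absolute sum, and their sum over $T_-$ is $\tau f_-(x)/\bar f(x)+O(\eta)$. By (6), $Y_j=m_\pm(x)+O(\eta)+U_j$ whenever $j\in T_\pm$ and $K_j(x)\ne0$. Therefore, on $G_n$ and for all $x\in J_n$,
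$$|\hat m(x)-\bar m(x)|\lesssim\eta\,(1+|g(x)|)+\frac{\big|\sum_jK_j(x)U_j\big|}{\lambda\bar f(x)}. \tag{8}$$

### Step 3. Taking expectations

Put $x=X_i$ in (8) and take expectations over $G_n\cap\{X_i\in J_n\}$. The first term contributes $O(\eta)$ by (M). In the second term, the indices with $|j-i|<\ell$ contribute $O(\ell\delta_n/\lambda)$, which is $O(\eta)$ by (5).

It remains to treat the two index sets $A=\{j\le i-\ell\}$ and $A=\{j\ge i+\ell\}$. For either one, define
$$V(x)=\sum_{j\in A}K_j(x)U_j,\qquad \Psi_Q=\min\Big\{\sup_Q|V|,\ n\log n\Big\},\qquad\Phi_Q=\frac{\mathbf 1\{X_i\in Q\cap J_n\}}{\bar f(X_i)}.$$
By (ii), $\Psi_Q=\sup_Q|V|$ on $G_n$. So the contribution of $A$ is at most $\lambda^{-1}\sum_QE[\Phi_Q\Psi_Q]$.

We have $\Phi_Q\le\delta_n$. Also $E\Phi_Q\lesssim|Q|$, because $f_\pm\lesssim\bar f$. Hence (3) gives
$$\sum_QE[\Phi_Q\Psi_Q]\lesssim E\sum_Q|Q|\Psi_Q+L\alpha(\ell)\,\delta_n\,n\log n .$$
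By (5) and (7), the last term is $O(\sqrt\lambda\log n)$.

Each $K_j$ varies by $O(\eta)$ on each cell, and the cells meeting its support have total volume $O(h^d)$. Thus
$$\sum_Q|Q|\Psi_Q\le\int_{I_n}|V(x)|\,dx+O(\eta h^d)\sum_j|U_j| .$$
The second term has expectation $O(\eta\lambda)$. For the first, (U) makes the summands of $V(x)$ orthogonal for each fixed $x$, so
$$E\int_{\mathbb R^d}V(x)^2\,dx=h^d\Big(\int K^2\Big)\sum_{j\in A}EU_j^2\lesssim\lambda .$$
By Cauchy–Schwarz and (J), $E\int_{I_n}|V|\lesssim\sqrt{\lambda\log n}$.

Altogether, the contribution of $A$ is $O(\eta+\lambda^{-1/2}\log n)$. This is $O(\eta)$, since $\lambda\ge n^{4/\kappa}$. All bounds are uniform in $i$, so $\max_iE[R_i\mathbf 1_{G_n}]\lesssim\eta$. ∎

This completes the proof of the theorem.

## 5. Why uniform convergence cannot replace Lemma 2

This section is not needed for the proof. Lemma A.1 of [MS], combined with (B), asserts that $\sup_{J_n}|\hat m-\bar m|\to0$ in probability. The assumptions do not imply this.

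Take $d=1$, $m_-=0$ and $m_+=1$. Let all $X_t$ and $U_t$ be independent. Let $X_t$ be standard normal, and let $U_t$ be symmetric with $P(|U_t|>u)=u^{-4}$ for $u\ge1$. Choose
$$K(u)=\max(1-|u|,0),\qquad h=n^{-4/5},\qquad c_n=\sqrt{\log\log n}.$$
Then $\delta_n=\sqrt{2\pi\log n}$, and $p_n,q_n$ are bounded. All assumptions of [MS], including (N), hold with $q=r=3$, $\bar\alpha=77$, $\theta=9/10$ and $\zeta=1/20$.

Let $j^*$ maximize $|U_j|$. Then $|Y_{j^*}|/n^{1/5}\to\infty$ in probability. Since the errors are independent of the covariates, $P(X_{j^*}\in J_n)\to1$ and
$$E\sum_{j\ne j^*}K_j(X_{j^*})(1+|Y_j|)\lesssim nh=n^{1/5}.$$
So the numerator of $\hat m(X_{j^*})$ is $Y_{j^*}+O_P(n^{1/5})$, while its denominator is positive and $O_P(n^{1/5})$. As $0\le\bar m\le1$, it follows that
$$\sup_{J_n}|\hat m-\bar m|\to\infty\quad\text{in probability}.$$
Lemma 2 and the theorem still apply to this example.
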